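\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\FZ}{\operatorname{FZ}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}

\title{Syzygies of the Faber--Zagier relations via higher spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Faber--Zagier relations in the tautological ring of $\MM_g$ come from
Witten's $3$-spin class, that is, from the singularity $y^3$. We extend them
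to a complex with one term for every singularity $y^r$: the case $r=2$ gives
the generators, $r=3$ the relations, $r=4$ syzygies, and so on. We compute
the dimension of each term, identify the complex with a complex attached to
the dispersionless KdV hierarchy, and determine its dominant cohomology group
in large genus. Its Euler characteristic is a coefficient of a single infinite
product. This product reproduces the leading coefficients of $\#\MM_g(\FF_q)$
for $g\le 6$, including the negative ones. We conjecture, but do not prove,
that the complex computes the cohomology of $\MM_g$ in weights up to $4g/3+2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Witten's class and tautological relations.}
For every $r\ge2$, Witten \cite{Wi} attached to the singularity $y^r$ a class
on the moduli stack of $r$-spin curves. It was constructed algebraically by
Polishchuk and Vaintrob \cite{PV} and, by means of $K$-theory, by Chiodo
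\cite{Ch}. In the absence of markings its degree is
\begin{equation}\label{degree}
(r-2)(g-1)/r.
\end{equation}
Pandharipande, Pixton, and Zvonkine \cite{PPZ} turned this degree formula, for
$r=3$, into relations among tautological classes. On the moduli stack $\MM_g$
of smooth curves they recover the Faber--Zagier relations, first proved in
\cite{PP}. Whether these are all the relations among the classes $\kappa_i$ is
a central question of the subject; see \cite{Pi} for a recent account.

\subsection{Janda's theorem and two questions.}
Janda \cite{Ja1,Ja2} studied such relations as the conditions for poles to
cancel when critical points collide. He showed that the relations obtained in
this way from $r\ge4$ follow from those obtained from $r=3$. One is left
wondering what the higher singularities say about $\MM_g$.

A second question concerns the unstable cohomology of $\MM_g$, which is not all
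tautological. For example, Tommasi \cite{To} found a class of weight $6$ in
$H^5(\MM_4)$. It is responsible for the last term of
$$\#\MM_4(\FF_q)=q^9+q^8+q^7-q^6.$$
A presentation of the tautological ring cannot account for a negative
coefficient, but a complex can. This paper suggests a common answer to the two
questions: the singularities $y^r$ with $r\ge4$ supply the higher terms of such
a complex.

\subsection{Our result.}
Let $g\ge2$ and $d\ge0$. We write $R^d_{\FZ}(g)$ for the space of
$\kappa$-polynomials of degree $d$ modulo the Faber--Zagier relations of genus
$g$. For $r\ge2$ we set
\begin{align}
N_r&=rd-(r-2)(g-1)-\tfrac12(r-2)(r+1),\label{Nr}\\
\sum_{N\ge0}a_r(N)t^N&=\prod_{i=2}^{r-1}\frac1{1-t^i}
\prod_{\substack{m\ge1\\ m\not\equiv-1\ (r)}}\frac1{1-t^m},\label{ar}
\end{align}
and $a_r(N)=0$ for $N<0$. Thus $N_r/r$ is, up to a constant, the amount by
which $d$ exceeds the degree \eqref{degree} of Witten's class.

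In Section \ref{sect:K} we write down a finite-dimensional complex
$K^\bullet(g,d)$ with integer matrices. It is built from the flows $W^jW'$ of
the dispersionless KdV hierarchy, and its definition involves neither
singularities nor hypergeometric series.

\begin{thm}\label{main}
The cohomology of $K^\bullet(g,d)$ is that of a complex
\begin{equation}\label{C}
0\to C^2(g,d)\to C^3(g,d)\to C^4(g,d)\to\cdots,
\end{equation}
whose term $C^r(g,d)$, placed in degree $r$, is defined by local cohomology
along the germs of type $y^r$. It has the following properties.
\begin{enumerate}
\item The dimension of $C^r(g,d)$ is $a_r(N_r)$.
\item The space $C^2(g,d)$ is dual to the space of $\kappa$-polynomials of
degree $d$, and the kernel of $C^2(g,d)\to C^3(g,d)$ is dual to $R^d_{\FZ}(g)$.
\item For $r\ge4$, the differential $C^{r-1}(g,d)\to C^r(g,d)$ is nonzero
whenever $N_r\ge0$ and $N_r\ne1$.
\item The Euler characteristic $\chi(g,d)=\sum_r(-1)^ra_r(N_r)$ is the
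coefficient of $s^{2g-2}q^{g-1-d}$ in
\begin{equation}\label{Z}
Z(s,q)=\prod_{j\ge0}(1-q^{-j}s^{-1})\Big/\prod_{k\ge1}(1-qs^k).
\end{equation}
\item Let $r\ge2$. Suppose that $g\to\infty$ and $d/g\to\delta$, with
$$1-\frac2{r(r-1)}<\delta<1-\frac2{r(r+1)}.$$
Then
$$\dim H^r(K^\bullet(g,d))\sim a_r(N_r)=
\exp\Big((1+o(1))\,\pi\sqrt{2(r-1)N_r/(3r)}\Big).$$
The total dimension of the other cohomology groups is smaller by a factor of at
least $e^{c\sqrt g}$, for some $c>0$ depending on $\delta$.
\end{enumerate}
\end{thm}

So the dual of \eqref{C} begins with a presentation of $R^d_{\FZ}(g)$ and
continues with syzygies of every order. By (5) it is far from being a
resolution. The Faber--Zagier ring dominates for $d/g<2/3$. The singularity
$y^3$ dominates from $2/3$ to $5/6$, the singularity $y^4$ from $5/6$ to
$9/10$, and so on.

\subsection{What we do not prove.}
Theorem \ref{main} is a statement about the Faber--Zagier relations. It falls
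short of the comparison with $\MM_g$ that motivates it, which we can only
offer as a conjecture.

\begin{conj}\label{conj}
For $3d\le2g+3$ and all $i\ge0$, we have
$$\dim\gr^W_{2d}H^{2d-i}(\MM_g,\QQ)=\dim H^{i+2}(K^\bullet(g,d)).$$
\end{conj}

By (4), this would give a closed formula for the Euler characteristic of
$\MM_g$ in even weights up to about twice the stable range. In Section
\ref{sect:comp} we check the formula against all $22$ coefficients of
$\#\MM_g(\FF_q)$ with $g\le6$ that lie in this range. We also do not prove that
the Faber--Zagier relations are complete.

\subsection{Earlier work.}
The idea that the $3$-spin relations express a cancellation of poles comes from
\cite{PPZ,Ja2}, and Lemma \ref{lem:airy} is a version of it. Complexes indexed
by classes of singularities go back to Vassiliev \cite{Va}. The resolution that
we use is a Cousin complex, as in \cite{Ke}. Perturbations of the dispersionless
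KdV hierarchy are studied in \cite{Du,LZ}, and are related to Hodge integrals
in \cite{Bu,DLYZ}. The slopes $2(r-2)/r$ at which the terms of \eqref{C} appear
begin with $0$ and $2/3$. These are the slopes of the primary and secondary
stabilization maps for mapping class groups \cite{GKR}; see \cite{RW} for a
general theory of higher stabilization maps.

\subsection{Structure of the paper.}
Section \ref{sect:notn} fixes conventions. The complex $K^\bullet$ is defined in
Section \ref{sect:K} and resolved by singularities in Section \ref{sect:res}.
The first differential is compared with the Faber--Zagier relations in Section
\ref{sect:FZ}. Section \ref{sect:comp} contains the asymptotics and the
numerical comparison with $\MM_g$.

\section{Notation}\label{sect:notn}

\subsection{Linear forms on $\kappa$-polynomials.}
Throughout, $g\ge2$ and $d\ge0$. Let $\Lambda^d$ be the part of degree $d$ of
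$\QQ[\kappa_1,\kappa_2,\dots]$. Its dimension is the partition number $p(d)$.
For a power series $\tau=\tau_0+\tau_1z+\cdots$ with $\tau_0$ invertible, write
$\log(\tau/\tau_0)=\sum_{k\ge1}s_kz^k$. To a linear form $\lambda$ on
$\Lambda^d$ we attach the function
$$\Phi_\lambda(\tau)=\tau_0^{2-2g}\,
\lambda\Big(\big[\exp\big(-\textstyle\sum_ks_k\kappa_k\big)\big]_d\Big),$$
where $[\,\cdot\,]_d$ is the part of degree $d$. It depends only on
$\tau_0,\dots,\tau_d$, it determines $\lambda$, and it satisfies
\begin{equation}\label{homog}
\Phi_\lambda(\beta\,\tau(\alpha z))=\beta^{2-2g}\alpha^d\,\Phi_\lambda(\tau(z)).
\end{equation}

\subsection{The Faber--Zagier relations.}
As in \cite{PP}, we set
$$A(t)=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\,t^k,\qquad
B(t)=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\,\frac{6k+1}{6k-1}\,t^k,$$
$$\Psi(t,\mathbf p)=(1+tp_3+t^2p_6+\cdots)A(t)+(p_1+tp_4+t^2p_7+\cdots)B(t).$$
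Let $\sigma$ run over the partitions with no part congruent to $2$ modulo $3$.
We define $\FZ(d,\sigma)\in\Lambda^d$ by requiring, for all $\lambda$,
\begin{equation}\label{FZdef}
\Phi_\lambda(\Psi(\,\cdot\,,\mathbf p))=
\sum\nolimits_\sigma\lambda(\FZ(d,\sigma))\,\mathbf p^\sigma.
\end{equation}
The \emph{Faber--Zagier relations} are the elements $\FZ(d,\sigma)$ with
\begin{equation}\label{FZcond}
g-1-3d+|\sigma|\quad\text{negative and even.}
\end{equation}
They vanish in the Chow ring of $\MM_g$ by \cite{PP}. The space $R^d_{\FZ}(g)$ is
the quotient of $\Lambda^d$ by their span.

\subsection{Stationary phase.}\label{phase}
Let $x$ be a holomorphic function of one variable with a nondegenerate critical
point $e$, and let $\eta$ be a holomorphic $1$-form near $e$. We denote by
$\tau(x,\eta,e)$ the power series in $z$ given by the formal Gaussian expansion
at $e$ of
$$(2\pi z)^{-1/2}\int \exp\big(-(x-x(e))/z\big)\,\eta.$$
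It is independent of the coordinate and is defined up to a sign, which does not
affect $\Phi_\lambda$. Each coefficient depends on finite jets of $x$ and $\eta$.
We extend $\tau$ linearly to forms depending on $z$. Integration by parts gives,
for every holomorphic function $f$,
\begin{equation}\label{parts}
\tau(x,\,f\,dx,\,e)=z\,\tau(x,\,df,\,e).
\end{equation}

\section{The complex $K^\bullet$}\label{sect:K}

\subsection{The differential.}
Let $\cA=\QQ[u_1,u_2,\dots]$, and let $K^\bullet$ be the exterior algebra over
$\cA$ on generators $c_0,c_1,\dots$ of degree $1$. We write
$$W(y)=\sum_{k\ge1}u_ky^k,\qquad c(x)=\sum_{j\ge0}c_jx^j,\qquad\theta=c_0u_1.$$
\begin{defn}
Let $\partial$ be the derivation of degree $1$ of $K^\bullet$ defined, coefficient
by coefficient, by
$$\partial W(y)=c(W(y))\,W'(y)-\theta,\qquad\partial c(x)=\theta\,c'(x).$$
\end{defn}
On $\cA$ we have $\partial=\sum_jc_jD_j$, where the derivations $D_j$ are given by
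$D_0W=W'-u_1$ and $D_jW=W^jW'$ for $j\ge1$. For instance,
\begin{equation}\label{du1}
\partial u_1=2u_2c_0+u_1^2c_1.
\end{equation}

\begin{lem}
We have $\partial^2=0$.
\end{lem}
\begin{proof}
By \eqref{du1}, $\partial\theta=\theta c_1u_1-c_0c_1u_1^2=0$. Hence
$\partial^2c=-\theta\theta c''=0$. Writing $c$ and $c'$ for $c(W)$ and $c'(W)$,
we find
$$\partial^2W=\big(\theta c'-c'(cW'-\theta)\big)W'-c\,(c'W'^2+cW'').$$
This vanishes because $\theta$, $c$, and $c'$ are odd.
\end{proof}

\begin{rem}
The vector fields $W^jW'$ are the flows of the dispersionless KdV hierarchy.
They commute, and they are normalized by the addition of constants to $W$. The
differential $\partial$ is the Chevalley--Eilenberg differential of these flows,
after this last symmetry has been used to impose $W(0)=0$.
\end{rem}

\subsection{Weights.}
We give $u_k$ the weight $(k,1)$ and $c_j$ the weight $(-1,-j)$. Then $\partial$
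preserves weights.
\begin{defn}
The complex $K^\bullet(g,d)$ is the part of $K^\bullet$ of weight
$(2g-2,\,g-1-d)$. We use the suffix $(g,d)$ in the same way for other weighted
spaces.
\end{defn}
A monomial of $K^m(g,d)$ contains at most $2g-2+m$ factors $u_k$. It contains at
least $g-1-d+\binom m2$ of them, because the indices of its factors $c_j$ are
distinct. So $m$ is bounded, and $K^\bullet(g,d)$ is finite-dimensional. Counting
monomials with signs, we get
\begin{equation}\label{eulerK}
\sum\nolimits_m(-1)^m\dim K^m(g,d)=[s^{2g-2}q^{g-1-d}]\,Z(s,q).
\end{equation}

\subsection{Evaluation.}
Let $P(y)$ be a holomorphic function, or a formal power series over a
$\QQ$-algebra. The formulas
$$\ev_P(u_k)=P^{(k)}(y)/k!,\qquad\ev_P(c_0)=dy,\qquad\ev_P(c_j)=0\quad(j\ge1)$$
define a homomorphism of differential graded algebras from $K^\bullet$ to the de
Rham complex in the variable $y$. Indeed $D_0u_k=(k+1)u_{k+1}$, and $\partial c_j$
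is a multiple of $c_{j+1}$. We use the same symbol for the extensions of $\ev_P$
to localizations.

\section{The resolution by singularities}\label{sect:res}

\subsection{The Cousin complex.}
We define $\cA$-modules by
$$L_1=\cA,\qquad M_r=L_r[u_r^{-1}],\qquad L_{r+1}=M_r/L_r.$$
A basis of $M_r$ consists of the Laurent monomials in which $u_1,\dots,u_{r-1}$
have negative exponents, $u_r$ has any exponent, and the other variables have
nonnegative exponents. Thus $M_r$ is the local cohomology of $\cA$ along the locus
where $W$ vanishes to order exactly $r$. By construction, the sequence
\begin{equation}\label{cousin}
0\to\cA\to M_1\to M_2\to M_3\to\cdots
\end{equation}
is exact.

We set $K^\bullet(M)=K^\bullet\otimes_\cA M$. The differential of a differential
graded $K^\bullet$-module extends uniquely, by the Leibniz rule, to its
localization at $u_r$. So, inductively, all the $K^\bullet(L_r)$ and
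$K^\bullet(M_r)$ are complexes, and \eqref{cousin} induces a resolution of
$K^\bullet$ that respects weights.

\subsection{The contribution of $y^r$.}
\begin{pro}\label{pro:stratum}
The complex $K^\bullet(M_1)(g,d)$ is exact. For $r\ge2$, the complex
$K^\bullet(M_r)(g,d)$ has cohomology only in degree $1$, and this cohomology has
dimension $a_r(N_r)$.
\end{pro}
\begin{proof}
For an element of weight $(\alpha,\beta)$ we put $\nu=\alpha-r\beta$. Then
$$\nu(u_k)=k-r,\qquad\nu(c_j)=rj-1,$$
and $\nu=rd-(r-2)(g-1)$ on $K^\bullet(M_r)(g,d)$. The elements $u_k^{-1}$ for $k<r$
and $u_k$ for $k>r$ have positive $\nu$. The exponent of $u_r$ in a monomial of
given weight is determined by the other exponents. Hence $K^\bullet(M_r)(g,d)$ is
finite-dimensional.

We call \emph{order} of a monomial the sum of the exponents of all the variables
other than $u_r$, the $c_j$ included. The differential does not lower the order.
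Let $\partial_0$ be its component which preserves the order. To compute it, note
that $\partial$ raises the order of $u_r$ and of each $c_j$. For $k\ne r$, the
terms of order $1$ in $\partial u_k$ are obtained by substituting $W=u_ry^r$ in
$c(W)W'$. Therefore
\begin{equation}\label{d0}
\partial_0=\sum_{j}r\,u_r^{j+1}\,c_j\,\frac{\partial}{\partial u_{r(j+1)-1}},
\end{equation}
where $j\ge0$ if $r\ge2$, and $j\ge2$ if $r=1$.

Since $u_r$ is invertible, \eqref{d0} is a tensor product of de Rham
differentials in one variable. The de Rham complex of $\QQ[u]$ has cohomology
$\QQ$ in degree $0$. That of $\QQ[u^{\pm1}]/\QQ[u]$ has cohomology $\QQ\,du/u$ in
degree $1$.

For $r=1$, the cohomology of $\partial_0$ is therefore the exterior algebra over
$\QQ[u_1^{\pm1}]$ on $c_0$ and $c_1$. There we have $\nu\le0$, whereas our weight
has $\nu=d+g-1>0$. So $\partial_0$ is exact in this weight, and so is $\partial$.

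For $r\ge2$, the variable $u_{r-1}$, which corresponds to $j=0$, gives a factor of
the second kind. All the other variables in \eqref{d0} give factors of the first
kind. So the cohomology of $\partial_0$ has as a basis the monomials
\begin{equation}\label{basis}
\frac{c_0}{u_1\cdots u_{r-1}}\;u_r^m\;\mu,\qquad m\in\ZZ,
\end{equation}
where $\mu$ is a monomial in $u_1^{-1},\dots,u_{r-2}^{-1}$ and in the $u_k$ with
$k>r$ and $k\not\equiv-1$ modulo $r$. All these classes lie in degree $1$. Hence
the spectral sequence of the filtration by order degenerates.

It remains to count. The fraction in \eqref{basis} has
$\nu=\binom r2-1=\frac12(r-2)(r+1)$, so $\nu(\mu)=N_r$. Conversely, each such $\mu$
occurs in our weight for exactly one $m$. The values of $\nu$ on the variables of
$\mu$ are $2,\dots,r-1$ and the positive integers not congruent to $-1$ modulo $r$.
This gives \eqref{ar}.
\end{proof}

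\begin{rem}\label{rem:lead}
For $r\ge2$, every nonzero class in $H^1(K^\bullet(M_r)(g,d))$ is represented by a
cocycle whose part of lowest order is a nonzero combination of the monomials
\eqref{basis}. Indeed, choose a representative whose lowest order is as large as
possible. Its lowest part is $\partial_0$-closed and not $\partial_0$-exact, and it
takes the required form after we subtract a coboundary.
\end{rem}

\subsection{The complex $C^\bullet$.}
\begin{defn}
For $r\ge2$ we set $C^r(g,d)=H^1(K^\bullet(M_r)(g,d))$. The differentials of
\eqref{C} are induced by those of \eqref{cousin}.
\end{defn}

Consider the first quadrant double complex whose column of index $r-1$ is
$K^\bullet(M_r)(g,d)$. By \eqref{cousin}, its total cohomology is that of
$K^\bullet(g,d)$. By Proposition \ref{pro:stratum}, the cohomology of its columns is
concentrated in the row of index $1$. It follows that
$$H^i(K^\bullet(g,d))\cong H^i(C^\bullet(g,d))\qquad\text{for all }i.$$
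This proves the first assertion of Theorem \ref{main} and part (1). Together with
\eqref{eulerK}, it proves part (4).

\subsection{The higher differentials.}
We now prove part (3), with the index shifted by one.
\begin{pro}
Let $r\ge3$. If $N_{r+1}\ge0$ and $N_{r+1}\ne1$, then the differential
$C^r(g,d)\to C^{r+1}(g,d)$ is nonzero.
\end{pro}
\begin{proof}
The ratio $N_r/r$ decreases with $r$, so $N_r\ge0$. The monomial
$$\omega=\frac{c_0}{u_1\cdots u_{r-1}}\;u_r^{-1-N_{r+1}}\;u_{r+1}^{N_r}$$
lies in $K^1(M_r)(g,d)$, as one sees by computing the functions $\nu$ attached to $r$
and to $r+1$.

We check that it is a cocycle. Let $I=(u_1,\dots,u_{r-1})$, an ideal which
annihilates $\omega$. For $j\ge1$ we have $D_ju_k\in I$ when $k<2r-1$, and in
particular for $k=r$ and $k=r+1$. For $k<r$, the polynomial $D_ju_k$ lies in
$(u_1,\dots,u_k)^2$. It therefore annihilates $u_k^{-1}(u_1\cdots u_{r-1})^{-1}$ in
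$M_r$. Hence $D_j$ kills the coefficient of $c_0$ in $\omega$ for all $j\ge1$. Since
$c_0^2=0$ and $\partial c_0$ is a multiple of $u_1$, we get $\partial\omega=0$.

To detect the image of $\omega$ in $C^{r+1}(g,d)$, we evaluate on
$$P=y^{r+1}+v_{r-1}y^{r-1}+\cdots+v_1y.$$
Then $\ev_P(u_{r+1})=1$ and $\ev_P(u_r)=(r+1)y$. The images of $u_1,\dots,u_r$, which
we denote by the same letters, are polynomial coordinates on the space of
$(v_1,\dots,v_{r-1},y)$, obtained by a triangular substitution. Write
$N_{r+1}=2a+3b$ with $a,b\ge0$. For $\alpha\in K^1(M_{r+1})$, let $\ell(\alpha)$ be the
coefficient of $du_1\cdots du_r/(u_1\cdots u_r)$ in
$$v_{r-1}^a\,v_{r-2}^b\;dv_1\wedge\cdots\wedge dv_{r-1}\wedge\ev_P(\alpha).$$
This is well defined, because a form which is regular in one of $u_1,\dots,u_r$ has no
such term. It vanishes on coboundaries, because for these the form above is exact.

On the curve $u_1=\cdots=u_{r-1}=0$ we have $P(Y)-P(y)=(Y-y)^r(Y+ry)$, whence
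$$v_{r-1}=-\tbinom{r+1}2y^2,\qquad v_{r-2}=2\tbinom{r+1}3y^3.$$
So $v_{r-1}^av_{r-2}^b$ restricts to a nonzero multiple of $u_r^{N_{r+1}}$, and
$\ell(\omega)\ne0$.
\end{proof}

\section{Compatibility with the Faber--Zagier relations}\label{sect:FZ}

\subsection{The term $C^2$.}
Suppose that $u_1=0$ and $u_2\ne0$. Then
$$\tau(W,dy,0)=(2u_2)^{-1/2}\big(1+T_1z+T_2z^2+\cdots\big),$$
where $T_k\in\QQ[u_2^{\pm1},u_3,\dots]$ has weight $(0,-k)$. For a linear form $\lambda$
on $\Lambda^d$, we set
$$F_\lambda=\Phi_\lambda(\tau(W,dy,0))\in\QQ[u_2^{\pm1},u_3,\dots],\qquad
\omega_\lambda=F_\lambda\,\frac{\partial u_1}{u_1}.$$
Both have weight $(2g-2,g-1-d)$. If $e$ is a nondegenerate critical point of a
holomorphic function $P$, we have
\begin{equation}\label{resomega}
\operatorname{Res}_{y=e}\ev_P(\omega_\lambda)=\Phi_\lambda(\tau(P,dy,e)).
\end{equation}

\begin{lem}\label{lem:C2}
The image of $\omega_\lambda$ in $K^1(M_2)$ is a cocycle, and
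$\lambda\mapsto[\omega_\lambda]$ is an isomorphism $(\Lambda^d)^\vee\to C^2(g,d)$.
\end{lem}
\begin{proof}
Let $j\ge1$. To first order in $\varepsilon$, the derivation $D_j$ replaces $W(y)$ by
$W(y+\varepsilon W^j)$. After a change of coordinate, this amounts to keeping $W$ and
replacing $dy$ by $dy-\varepsilon\,d(W^j)$. Repeated use of \eqref{parts} shows that
$\tau(W,d(W^j),0)=0$. Hence $D_jF_\lambda\equiv0$ modulo $u_1$.

So, modulo $u_1$, both $\partial F_\lambda$ and $\partial u_1$ are multiples of $c_0$. It
follows that $\partial\omega_\lambda=\partial F_\lambda\,\partial u_1/u_1$ has no pole
along $u_1=0$. This means that it vanishes in $K^2(M_2)$.

Let $P$ have a nondegenerate critical point at $0$. The residue at $0$ of $\ev_P$ is well
defined on $K^1(M_2)$ and vanishes on coboundaries. The series $\tau(P,dy,0)$ can be
prescribed to any finite order, subject to $\tau_0\ne0$: in a coordinate $w$ with
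$P=w^2$, its coefficients are nonzero multiples of the even Taylor coefficients of
$dy/dw$. By \eqref{resomega}, the map $\lambda\mapsto[\omega_\lambda]$ is injective. It
is bijective because $a_2(N_2)=a_2(2d)=p(d)$.
\end{proof}

\subsection{The collision of two critical points.}
Let $x=w^3/3-uw$, where $u$ is a parameter. Let $h(w,u)$ be holomorphic near the origin,
with $h(0,0)\ne0$. For small $u\ne0$ we put
$$\Tr_\lambda(h)=\sum\nolimits_{v^2=u}\Phi_\lambda(\tau(x,\,h\,dw,\,v)).$$
This is a meromorphic function of $u$.
\begin{defn}
The linear form $\lambda$ is \emph{regular} if $\Tr_\lambda(h)$ is holomorphic at $u=0$
for every such $h$.
\end{defn}

\begin{lem}\label{lem:reg}
The class $[\omega_\lambda]$ maps to zero in $C^3(g,d)$ if and only if $\lambda$ is
regular.
\end{lem}
\begin{proof}
We use the description
$$M_3=\cA[(u_1u_2u_3)^{-1}]\big/\big(\cA[(u_1u_3)^{-1}]+\cA[(u_2u_3)^{-1}]\big).$$

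Suppose that the class maps to zero. Then $\omega_\lambda=\partial f+\alpha+\beta$, with
$f\in\cA[(u_1u_2u_3)^{-1}]$, $\alpha\in K^1[(u_1u_3)^{-1}]$, and
$\beta\in K^1[(u_2u_3)^{-1}]$. Given $h$, we take $y=\int_0^wh\,dw$ as a coordinate and
write $x=P_u(y)$. Fix a small disc around $y=0$. For $u$ small, $P_u'''$ has no zero in
the disc, and $P_u'$ has two zeros, which stay away from the boundary. For $u\ne0$ they are
simple, so $P_u''$ does not vanish there.

We apply $\ev_{P_u}$ and add the residues at these two zeros. By \eqref{resomega}, the form
$\omega_\lambda$ contributes $\Tr_\lambda(h)$. The forms $\partial f$ and $\beta$ contribute
zero. The contribution of $\alpha$ is an integral over the boundary of the disc, which is
holomorphic at $u=0$. Hence $\lambda$ is regular.

For the converse we use a family which detects all of $C^3(g,d)$. Let
$$P=\sum\nolimits_{k\ge1,\ k\not\equiv2\ (3)}v_ky^k,\qquad
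S=\QQ[v_1,v_3^{\pm1},v_4,v_6,v_7,\dots].$$
Then $\ev_P$ maps $\cA[(u_1u_2u_3)^{-1}]$ to $S[v_1^{-1}]((y))$. The residue at $y=0$ is zero
on $K^1[(u_1u_3)^{-1}]$, and lies in $S$ on $K^1[(u_2u_3)^{-1}]$. We obtain a map
$$\rho\colon C^3(g,d)\to S[v_1^{-1}]/S.$$

We claim that $\rho$ is injective. Give order $0$ to $v_3$, and order $1$ to $y$, to $dy$, and
to the other $v_k$. Up to terms of higher order, $\ev_P$ sends $u_2$ to $3v_3y$, sends $u_k$ to
$v_k$ for $k\not\equiv2$ modulo $3$, and sends the remaining $u_k$ to $0$. So the residue of
$\ev_P$ does not lower the order. Up to higher order, it sends the monomial \eqref{basis} to
$$\tfrac13\,v_1^{-1}v_3^{m-1}\mu(v).$$
These elements are linearly independent in $S[v_1^{-1}]/S$. The claim follows from Remark
\ref{rem:lead}.

Now let $\lambda$ be regular, and let $Q\in S[v_1^{-1}]$ be the residue of
$\ev_P(\omega_\lambda)$ at $y=0$. Give the $v_k$ with $k\ge3$ complex values, almost all zero,
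with $v_3\ne0$. Then $P$ becomes a family of polynomials with parameter $v_1$. In a small disc,
the only poles of $\ev_P(\omega_\lambda)$ are the two zeros of $P'$ and the zero $y=0$ of $P''$.
By the residue theorem,
$$Q+\sum\nolimits_{P'(e)=0}\Phi_\lambda(\tau(P,dy,e))$$
is holomorphic at $v_1=0$, where $e$ runs over these two zeros.

By the theorem of Chester, Friedman, and Ursell \cite{CFU}, that is, by the versality of the
cubic, there are local holomorphic coordinates $u=u(v_1)$ and $w=w(y,v_1)$ in which $P$ equals
$w^3/3-uw$ plus a function of $u$. So the sum over $e$ is $\Tr_\lambda(\partial y/\partial w)$,
which is holomorphic. Therefore $Q$ has no pole at $v_1=0$. As the values of the other $v_k$ were
arbitrary, $Q$ lies in $S$. Since $\rho$ is injective, the image of $[\omega_\lambda]$ is zero.
\end{proof}

\subsection{The identity.}
\begin{lem}\label{lem:airy}
The linear form $\lambda$ is regular if and only if it vanishes on the Faber--Zagier relations.
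\end{lem}
\begin{proof}
At the critical point $w=v$ we have $x-x(v)=v(w-v)^2+(w-v)^3/3$. Expanding the exponential of the
cubic term and taking Gaussian moments, we obtain the classical series
\begin{equation}\label{airy}
\tau(x,dw,v)=(2v)^{-1/2}A(t),\qquad\tau(x,w\,dw,v)=-v\,(2v)^{-1/2}B(t),
\end{equation}
where $t=z/(576v^3)$.

Divide $h$ by $\partial x/\partial w=w^2-u$, apply \eqref{parts} to the quotient, and repeat. In
this way $h$ is replaced, at both critical points, by
$$\sum\nolimits_{i\ge0}z^i\,(\alpha_i+\beta_iw),$$
where the $\alpha_i$ and $\beta_i$ are holomorphic in $u$ and $\alpha_0(0)\ne0$. We set
$$p_{3i}=576^i\alpha_i/\alpha_0\quad(i\ge1),\qquad p_{3i+1}=-576^i\beta_i/\alpha_0\quad(i\ge0).$$
By \eqref{airy}, we have $\tau(x,h\,dw,v)=\alpha_0(2v)^{-1/2}\,\Psi\big(t,(v^jp_j)_j\big)$.
Then \eqref{homog} and \eqref{FZdef} give
$$\Phi_\lambda(\tau(x,h\,dw,v))=2^{g-1}\,576^{-d}\,\alpha_0^{2-2g}
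\sum\nolimits_\sigma v^{\,g-1-3d+|\sigma|}\,\mathbf p^\sigma\,\lambda(\FZ(d,\sigma)).$$
The sum over the two values of $v$ retains the terms with an even exponent. Among these, the
terms with a negative exponent are those which satisfy \eqref{FZcond}. So $\lambda$ is regular if
it vanishes on the relations.

Conversely, by \eqref{parts}, a form $z\,df$ can be replaced by the form $f\,dx$, which vanishes at
$w=u=0$. Iterating this, we find a polynomial $h$ with $h(0,0)=1$ for which the formula above holds
with $\alpha_0=1$ and with any given constants $p_j$, almost all zero. If $\lambda$ is regular, the
polar part of $\Tr_\lambda(h)$ vanishes for all these constants. This polar part is a polynomial in
$\mathbf p$, so each of its coefficients vanishes.
\end{proof}

Lemmas \ref{lem:C2}, \ref{lem:reg}, and \ref{lem:airy} prove part (2) of Theorem \ref{main}.

\section{Computations}\label{sect:comp}

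\subsection{Large genus.}
We prove part (5) of Theorem \ref{main}. Consider a set of positive integers of density $\alpha>0$
with greatest common divisor $1$. By a theorem of Erd\H os \cite{Er}, the logarithm of the number of
partitions of $N$ with parts in this set is asymptotic to $\pi\sqrt{2\alpha N/3}$. The first product
in \eqref{ar} has finitely many factors and does not affect this estimate. Hence
$$\log a_k(N)\sim\pi\sqrt{2(k-1)N/(3k)}$$
for $k\ge3$. The same holds for $k=2$ and $N$ even, since $a_2(2d)=p(d)$.

Let $d/g\to\delta<1$. Then $N_k\ge0$ only for $k$ in a bounded set, and $N_k/g\to2-k(1-\delta)$. Put
$$\gamma_k=\frac{k-1}k\,\big(2-k(1-\delta)\big).$$
We get $\log a_k(N_k)\sim\pi\sqrt{2\gamma_kg/3}$ if $\gamma_k>0$, and $a_k(N_k)\le e^{o(\sqrt g)}$
otherwise. Now
$$\gamma_{k+1}-\gamma_k=\frac2{k(k+1)}-(1-\delta).$$
Under the hypothesis of (5), this is positive for $k<r$ and negative for $k\ge r$. Moreover
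$\gamma_r>0$. So $\dim C^r(g,d)$ exceeds the sum of the dimensions of all the other terms by a factor
of at least $e^{c\sqrt g}$. The statement follows from
$$\dim C^r-\dim C^{r-1}-\dim C^{r+1}\le\dim H^r\le\dim C^r$$
and from $\dim H^k\le\dim C^k$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Low genus.}
The first values of \eqref{Nr} are
$$N_2=2d,\qquad N_3=3d-g-1,\qquad N_4=4d-2g-3,\qquad N_5=5d-3g-6.$$
The first values of \eqref{ar}, starting from $N=0$, are
$$a_3:\ 1,1,2,3,5,6,10,13,18,24;\qquad a_4:\ 1,1,3,4,8,11;\qquad a_5:\ 1,1.$$
The sequence $a_3$ is the one proposed by Faber and Zagier for the number of relations in low degree
\cite{Fa}. For example,
\begin{align*}
\chi(4,3)&=3-5+1=-1,\\
\chi(5,4)&=5-10+4=-1,\\
\chi(6,5)&=7-18+11-1=-1.
\end{align*}
The last value involves each of the singularities $y^2,\dots,y^5$.

The table lists $\chi(g,d)$ for $0\le3d\le2g+3$, next to the known point counts. For these see
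\cite{Lo,To,BW,BCPS} and the survey \cite{La}.
\[
\begin{array}{c|l|l}
g&\chi(g,0),\ \chi(g,1),\ \dots&\#\MM_g(\FF_q)\\ \hline
2&1,\,0,\,0&q^3\\
3&1,\,1,\,0,\,0&q^6+q^5+1\\
4&1,\,1,\,1,\,-1&q^9+q^8+q^7-q^6\\
5&1,\,1,\,1,\,0,\,-1&q^{12}+q^{11}+q^{10}-q^8+1\\
6&1,\,1,\,2,\,1,\,0,\,-1&q^{15}+q^{14}+2q^{13}+q^{12}-q^{10}+q^3-1
\end{array}
\]
In each case $\chi(g,d)$ is the coefficient of $q^{3g-3-d}$, as Conjecture \ref{conj} requires. For the
next two genera the conjecture predicts
\begin{align*}
\#\MM_7(\FF_q)&=q^{18}+q^{17}+2q^{16}+2q^{15}-2q^{13}+\cdots,\\
\#\MM_8(\FF_q)&=q^{21}+q^{20}+2q^{19}+2q^{18}+2q^{17}-2q^{16}-3q^{15}+\cdots.
\end{align*}

\subsection{Secondary terms.}
By \eqref{Nr}, the contribution of $y^r$ to the formal series $\sum_d\chi(g,d)q^{3g-3-d}$ is
$$(-1)^r\,q^{(2+2/r)(g-1)}\;q^{-(r-2)(r+1)/(2r)}\sum\nolimits_Na_r(N)\,q^{-N/r},$$
where $N$ runs over one residue class modulo $r$, determined by $g$ modulo $r$. For fixed $q>1$ these
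contributions have sizes
$$q^{3(g-1)},\quad q^{8(g-1)/3},\quad q^{5(g-1)/2},\quad\dots.$$
The first is the contribution of the stable cohomology. The exponent of the term of index $r$ is smaller
by exactly the degree \eqref{degree} of the Witten top Chern class.

\begin{rem}
We have used only singularities in one variable. We expect the simple singularities of types $D$ and $E$
to contribute to the cohomology of $\MM_g$ as well. A heuristic count of weights, analogous to the one in
Proposition \ref{pro:stratum}, gives no contribution from $D_4$ when $3d\le2g+3$. This is the reason for
the range in Conjecture \ref{conj}.
\end{rem}

\end{document}
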